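\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\uin}{u_{\rm in}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}

\title[Recovery of a nonlinearity without parity]{Rectification and the recovery of a nonlinearity without parity in the semilinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S\'a Barreto and Stefanov recovered a nonlinearity $f(x,u)$, odd in $u$, in the equation $u_{tt}-\Delta u+f(x,u)=0$ from transmitted high frequency plane waves with one fixed envelope. We study the same data without a parity assumption. The waves then generate a zeroth harmonic of principal order, which depends on $f$. We show that in every dimension $n\ge2$ the data determine a generic smooth $f$, among all smooth nonlinearities equal to it near the boundary, on the whole set of points $(x,u)$ swept by the waves. This set is optimal. We also give a necessary and sufficient condition, for $n=2,3$, for a bounded family of envelopes to determine every smooth $f$ at a given value of $u$. The multiples of one envelope recover every smooth $f$ for all $u$, explicitly.
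\end{abstract}
\maketitle

\section{Introduction}
This paper is about the inverse problem for
\begin{equation}\label{eq}
u_{tt}-\Delta u+f(x,u)=0,\qquad (t,x)\in\R\times\R^n,\quad n\ge2,
\end{equation}
where $f$ is smooth, vanishes for large $|x|$, and $f(x,0)=0$. One sends plane waves through the medium and wants to find $f$ from the waves that come out.

S\'a Barreto and Stefanov \cite{SS} use waves of wavelength $\sim h$ with a fixed smooth envelope of height $K$, and let $h\to0$. For $n=2,3$ they recover $f$ for $|u|\le K$, provided that $f$ is known to be odd in $u$. Without oddness, they recover the top coefficient of a polynomial $f$. The obstacle they identify is rectification: the even part of $f$ creates a non-oscillating wave $w$ of size $\sim1$. The data then give integrals of $f$ over curves in the $(x,u)$ space which are bent by $w$, and $w$ solves a nonlinear equation containing the unknown $f$.

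Other works use different data. Higher order linearization \cite{KLU,LUW,CLZ} finds the Taylor series at $u=0$, and so needs analyticity in $u$ to go further. Kian \cite{Kian} treats general nonlinearities using data on the top of the space-time cylinder as well. Romanov \cite{Rom} recovers a general $f(x,u)$ in three dimensions from plane waves with a sharp front, on which $w$ has had no time to form. To our knowledge, the problem for the data of \cite{SS} has remained open for smooth $f$ which are not odd.

We solve it for generic $f$, known near the boundary, on the largest possible set. The main observation is that the data determine the energy of $w$ inside the medium. This controls the high frequency part of $w$, which the integrals over curves do not see. We also find exactly how the envelope has to vary if one wants to recover \emph{every} $f$.

\smallskip
\textbf{Setup and main results.}
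Let $B=\{|x|<R\}$. Let $\cF$ be the Fr\'echet space of real $f\in C^\infty(\R^n\times\R)$ which vanish for $|x|\ge R$ and for $u=0$. An \emph{envelope} is a function $0\le\chi\in C_0^\infty(\R)$ vanishing for $s\le0$. For $\omega\in S^{n-1}$, put $s=t-x\cdot\omega$ and
\begin{equation}\label{in}
\uin=g(s),\qquad g(s)=\chi(s)\cos(s/h).
\end{equation}
A constant, possibly depending on $h$, may be added to the phase without affecting anything below. We solve \eqref{eq} with $u=\uin$ for $t<-R$. Fix $S>0$ and $T>R+S$, and measure
\[
\Lambda_f(\uin)=u|_{t=T,\ 0\le T-x\cdot\omega\le S}.
\]
Up to a time shift, these are the waves and the data of \cite{SS}. Only the solution in $\{s\le S\}$ is involved. We set $K=\max_{[0,S]}\chi$.

The \emph{rectified wave} $w=w_\omega(s,x)$ is the solution of
\begin{equation}\label{w}
\Box w+\mathsf f(x,\chi(s),w)=0,\quad w|_{t<-R}=0,\qquad
\mathsf f(x,m,w):=\frac1{2\pi}\int_0^{2\pi}f(x,w+m\cos\theta)\d\theta .
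\end{equation}
We call $f$ \emph{admissible} if $w_\omega$ exists and is bounded on $[0,S]\times\bar B$, uniformly in $\omega$. This only excludes blow-up. For admissible $f$ and small $h$, the solution exists and $u=\uin+w+O(h)$, see Proposition~\ref{pr_A}. So the waves sweep the compact set
\[
\Sigma_f=\big\{(x,w_\omega(s,x)+p):\ x\in\bar B,\ \omega\in S^{n-1},\ 0\le s\le S,\ |p|\le\chi(s)\big\}.
\]
It contains $\bar B\times\{|u|\le K-\sup_{[0,S]\times\bar B}|w_\omega|\}$ for each $\omega$, and equals $\bar B\times[-K,K]$ when $f$ is odd. We say that $f_1$ and $f_2$ \emph{have the same data} if, for some $h_0>0$, $\Lambda_{f_1}(\uin)=\Lambda_{f_2}(\uin)$ for all $\omega$ and all $h<h_0$.

\begin{theorem}\label{thm1}
Let $n\ge2$. Fix an envelope with $\chi>0$ on $(0,S)$ and $\chi'\ge\chi$ near $s=0$. There is a residual set $\mathcal G\subset\cF$ such that the following holds for admissible $f_1,f_2\in\cF$.

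(a) Let $f_1\in\mathcal G$, and let $f_1=f_2$ for $x$ near $\p B$. If $f_1$ and $f_2$ have the same data, then $f_1=f_2$ on $\Sigma_{f_1}$.

(b) If $f_1=f_2$ near $\Sigma_{f_1}$, then they have the same data.

(c) Let $f_1$ be odd for $|u|\le K$. If $f_1$ and $f_2$ have the same data, then $f_1=f_2$ for $|u|\le K$.

Parts (b) and (c) hold for every envelope.
\end{theorem}

The usual bump functions satisfy the condition on $\chi$. No parity, analyticity, smallness or genericity is required of $f_2$. In particular, (c) extends the uniqueness theorem of \cite{SS} for real waves, where both nonlinearities have to be odd.

Next we allow a family $\mathcal X$ of envelopes. Define
\[
K_*(\mathcal X)=\lim_{\eps\to0}\ \sup\Big\{\chi(s):\ \chi\in\mathcal X,\ 0\le s\le S,\ \int_0^s\chi\le\eps\Big\}.
\]
This is the height that the family reaches arbitrarily fast. It is $0$ for a finite family and $\infty$ for the multiples $\lambda\chi$, $\lambda>0$, of an envelope with $K>0$. The next theorem holds in the real setting above, and also for complex waves $g=\chi(s)e^{-\i s/h}$. In that case $u$ and $f$ are complex, and $f$ is smooth in $(x,\Re u,\Im u)$.

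\begin{theorem}\label{thm2}
(a) Let $n\ge2$, $f\in\cF$ and $K_0>0$. There are $\eps_0,C>0$ with the following property. Let $g$ be any smooth function vanishing on $(-\infty,0]$, and let $s\in(0,S]$ satisfy $\max_{[0,s]}|g|\le K_0$ and $\int_0^s|g|\le\eps_0$. Then the solution exists for $t-x\cdot\omega\le s$, and on the plane $x\cdot\omega=T-s$,
\begin{equation}\label{front}
\Big|\,2\omega\cdot\nabla_x\big(\Lambda_f(\uin)-\uin|_{t=T}\big)-\int f\big(x+\tau\omega,g(s)\big)\d\tau\Big|\le C\int_0^s|g| .
\end{equation}

(b) The data for all $\chi\in\mathcal X$ recover every $f\in\cF$ for $|u|\le K_*(\mathcal X)$. Only the part of the data described in (a) is used.

(c) Let $n=2,3$, let $\mathcal X$ be uniformly bounded, and let $|p|>K_*(\mathcal X)$. Then there are bounded $f_1,f_2\in\cF$ with $f_1(0,p)\ne f_2(0,p)$ which have the same data for every $\chi\in\mathcal X$.
\end{theorem}

So the rescaling of $\chi$, used in \cite{SS} to reach large $u$, also makes parity unnecessary. Formula \eqref{front} is a version for smooth waves of Romanov's formula on a sharp front \cite{Rom}. Part (c) shows that such fronts are necessary in the limit. With one envelope, no value $u\ne0$ is determined for all $f$. In particular, the theorems of \cite{SS} become false if oddness is simply deleted, and the set in Theorem~\ref{thm1}(a) must depend on $f_1$.

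Section~\ref{sec_id} derives two identities from the equality of the data. Section~\ref{sec_odd} applies them to odd $f_1$. The proof of Theorem~\ref{thm1}(a) takes up section~\ref{sec_gen}, and that of Theorem~\ref{thm2} is in section~\ref{sec_fam}. Section~\ref{sec_rem} lists what is not proved here, and section~\ref{sec_disc} comments on related work. The forward problem is treated in the appendix.

\section{Two media with the same data}\label{sec_id}
Write $x=y+z\omega$ with $y\perp\omega$. Unless stated otherwise, we use the coordinates $(s,x)$, in which
\[
\Box=2\p_s\p_z-\Delta .
\]
The letter $\ell$ denotes a line with direction $\omega$. It will be important that only finitely many derivatives of $f_2$ are used. Put $N=2n+8$, and define $\cF^N$ like $\cF$, with $C^N$ in place of $C^\infty$.

In this section $f_1,f_2\in\cF^N$ are admissible and have the same data. Let $u^j$ and $w^j$ be the corresponding solutions, and
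\[
U=u^1-u^2,\quad W=w^1-w^2,\quad F=f_1-f_2,\quad H_j=\int_0^uf_j(x,v)\d v,\quad \Theta=H_1-H_2 .
\]

\begin{lemma}\label{l_supp}
For $s\le S$, the functions $U$ and $W$ are supported in $\{z\le R,\ |x|\le R_1\}$, where $R_1=3R+S$. If $F=0$ for $|x|\ge R'$, then $W$ is supported in $|x|\le R'+C_0s$, with $C_0=C_0(R,S)$.
\end{lemma}

\begin{proof}
We work in the $(t,x)$ variables. The function $U$ is a free wave for $z>R$ and vanishes for $s\le0$. The sum $U(t,x)+U(2T-t,x)$ has zero Cauchy data on $\{t=T,\ z\ge T-S\}$, so it vanishes for $z-|t-T|\ge T-S$. Its second term is zero when $r:=t+z\ge2T$. Hence $U=0$ for $r\ge2T$, $s\le S$.

For $z>R$, the Fourier transform of $U$ in $y$ solves $4\p_s\p_r\hat U=-|\eta|^2\hat U$. It vanishes for $s=0$ and for $r=2T$. Uniqueness for this Goursat problem gives $U=0$ for $z>R$, $s\le S$. Thus $t\le R+S$ on the support, and finite speed of propagation gives $|x|\le R_1$. Letting $h\to0$, we get the same for $W$.

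For the last claim take a unit vector $e$, and $C_0\ge2$ with $C_0S>2R_1$. Put $\psi=x\cdot e-R'-C_0s$ and $\Phi=\tau\psi+|x|^2/2$. The symmetric and antisymmetric parts of $e^\Phi\Box e^{-\Phi}$ have the commutator $4(-\Delta+|\nabla_x\Phi|^2)$. Also, $|\nabla_x\Phi|\ge\tau-R_1$ for $|x|\le R_1$. Let $\zeta(s)$ equal $1$ for $s\le S/2$ and $0$ near $[S,\infty)$. Then, for large $\tau$,
\[
2(\tau-R_1)\|e^\Phi\zeta W\|_{L^2}\le\|e^\Phi\Box(\zeta W)\|_{L^2}\le C\|e^\Phi\zeta W\|_{L^2}+C .
\]
Indeed, on $\supp W\cap\{\psi>0\}$ we have $\zeta=1$ and $|x|>R'$, so that $|\Box W|\le C|W|$ there. As $\tau\to\infty$, we get $W=0$ on $\{\psi>0\}$. Now vary $e$.
\end{proof}

\begin{lemma}\label{l_id}
For $0\le s\le S$, $|p|\le\chi(s)$ and every $\ell$,
\begin{gather}
\int_\ell\big[f_1(x,u^1)-f_2(x,u^2)\big]\d z=\Delta_y\int_\ell U\d z,\label{exact}\\
\int_\ell\big[f_1(x,w^1+p)-f_2(x,w^2+p)\big]\d z=\Delta_y\int_\ell W\d z,\label{ray}\\
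\frac12\int|\nabla W|^2\d x=\int\big[-W\Delta w^1+H_1(x,w^1+p)-H_2(x,w^2+p)\big]\d x.\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
Integrating the equation for $U$ over $\ell$ gives \eqref{exact}, by Lemma~\ref{l_supp}. Evaluate it at points $s_h\to s$ with $g(s_h)\to p$, and let $h\to0$. This gives \eqref{ray}.

Integrating \eqref{ray} in $y$, we find
\begin{equation}\label{total}
\int\big[f_1(x,w^1+p)-f_2(x,w^2+p)\big]\d x=0,\qquad|p|\le\chi(s).
\end{equation}
So the right side of \eqref{energy} is independent of $p$. Let $\mathsf H_j$ be the average of $H_j$, as in \eqref{w}. Multiplying \eqref{w} by $w_s$ gives
\[
\p_s\big(\tfrac12|\nabla w|^2+\mathsf H(x,\chi,w)\big)+\p_z(w_s^2)-\operatorname{div}(w_s\nabla w)=\frac{\chi'}{2\pi}\int_0^{2\pi}f(x,w+\chi\cos\theta)\cos\theta\d\theta .
\]
Subtract these identities for $j=1,2$ and integrate in $x$. The divergence terms disappear since $W$ has compact support, and the right side disappears by \eqref{total}. Therefore
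\[
\int\big[\tfrac12|\nabla w^1|^2-\tfrac12|\nabla w^2|^2+\mathsf H_1(x,\chi,w^1)-\mathsf H_2(x,\chi,w^2)\big]\d x=0 .
\]
Since $|\nabla w^1|^2-|\nabla w^2|^2=2\nabla w^1\cdot\nabla W-|\nabla W|^2$, this proves \eqref{energy}.
\end{proof}

\section{Odd nonlinearities}\label{sec_odd}
\begin{proof}[Proof of Theorem~\ref{thm1}(c)]
Here $w^1=0$; write $w=w^2$. It is supported in $|x|\le R_1$. Since $H_2=O(u^2)$, identity \eqref{energy} with $p=0$ gives
\begin{equation}\label{freq}
\|w_\omega(s)\|_{H^1}\le C\|w_\omega(s)\|_{L^2}.
\end{equation}
We claim that $w=0$. If not, let $s_0<S$ be the last time up to which all $w_\omega$ vanish. Choose $s_k\downarrow s_0$ and $\omega_k$ with
\[
\delta_k:=\|w_{\omega_k}(s_k)\|_{L^2}=\max_{s\le s_k,\ \omega}\|w_\omega(s)\|_{L^2}>0 .
\]
Integrate \eqref{w} over $[s_0,s_k]$ and use \eqref{freq}. Uniformly in $\omega$,
\[
2\omega\cdot\nabla w_\omega(s_k)/\delta_k=-b_k+o(1)\quad\text{in }H^{-1},\qquad b_k=\delta_k^{-1}\int_{s_0}^{s_k}\mathsf f_2(x,\chi(s),0)\d s .
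\]
The point is that $b_k$ does not depend on $\omega$. By \eqref{freq}, a subsequence converges weakly in $H^{-1}$ to some $b$. For each $\omega$, $b$ is the derivative along $\omega$ of a compactly supported function. So $\hat b=0$ on every $\omega^\perp$, and $b=0$.

By \eqref{freq} again, a further subsequence of $w_{\omega_k}(s_k)/\delta_k$ converges in $L^2$ to a compactly supported $w_*$ of norm one, with $\omega_k\to\omega_*$. Then $\omega_*\cdot\nabla w_*=0$, which is impossible. Thus $w=0$. Now \eqref{ray} says that the X-ray transform of $F(\cdot,p)$ vanishes for $|p|\le K$.
\end{proof}

\section{General nonlinearities. One envelope}\label{sec_gen}
\subsection{Outline}
We add to a given nonlinearity a small series of harmonics in $u$. In \eqref{ray}, the $k$-th harmonic carries the $k$-th Fourier coefficient of $W$ along $\ell$, but it is mixed with a contribution of $F$. Near the front, where $m=\chi(s)$ is small, we have $w^j=O(m^2)$. There the X-ray transform shows that a mollification of $F$ in $u$ is exponentially small, so the low Fourier coefficients of $W$ are small. By \eqref{energy}, all of $W$ is small, and then so is $F$. This estimate improves itself and gives $F=0$ for small $u$. From there we continue along the pulse, and Baire's theorem finishes the proof.

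\subsection{A dense family}
Fix $0<R'<R$ and $M\ge1$. Put $L=\sqrt n(M+1)$ and $q=2n+1$. ``Gevrey'' will mean Gevrey of order $6/5$. The function $\varrho=\exp(-(R^2-|x|^2)^{-5})$, extended by zero outside $B$, is Gevrey. Write $D\alpha(x,\omega)=\int_{-\infty}^0\alpha(x+\tau\omega)\d\tau$.

We call $f\in\cF$ \emph{marked} if
\[
f(x,u)=\sum_{k\in\mathbb Z}a_k(x)e^{\i\nu ku},\qquad P:=\frac{2\pi}{q\nu}>2(LR+M),
\]
and the following conditions hold for some $\eta>0$.
\begin{itemize}
\item[(M1)] $a_k=\eta\,e^{-|k|^{5/4}}\varrho(x)e^{\i\nu kLx_l}$ when $k\equiv\pm l \pmod q$, $1\le l\le n$.
\item[(M2)] The $a_k$ with $k\equiv0\pmod q$ are Gevrey, and only finitely many of them are non-zero.
\item[(M3)] With $\alpha=\frac12\p_u^2f(\cdot,0)$, the function $D\alpha(x,\cdot)$ is non-constant for each $|x|\le R'$.
\end{itemize}

\begin{lemma}\label{l_dense}
The marked nonlinearities are dense in $\cF$.
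\end{lemma}
\begin{proof}
To approximate $f$ on a bounded interval of $u$, cut it off outside a larger interval and make it $P$-periodic, with $P$ large. Truncate the Fourier series, and approximate its coefficients by Gevrey functions supported in $B$. Add the terms (M1) with small $\eta$, and subtract the value at $u=0$.

To get (M3), fix distinct $\omega_0,\dots,\omega_{n+1}$. Add $\sum t_i\alpha_i(x)(1-\cos q\nu u)$, where the $\alpha_i$ are Gevrey bumps in $B$. For each $x\in B$ and each $j$, some bump meets the backward ray from $x$ with direction $\omega_j$ and none of the other rays. So we can choose finitely many bumps such that
\[
(x,t)\mapsto\big(D\alpha(x,\omega_j)-D\alpha(x,\omega_0)\big)_{j=1}^{n+1}
\]
is a submersion in $t$ for $x$ near $\{|x|\le R'\}$. Its zero set has dimension $\dim t-1$. Hence (M3) holds for almost all $t$.
\end{proof}

\begin{proposition}\label{pr_main}
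Let $\chi$ be as in Theorem~\ref{thm1}. Let $f_1$ be marked, $f_2\in\cF^N$, and $f_1=f_2$ for $|x|\ge R'$. Suppose that both are admissible, with $|w^j|,|\nabla w^j|\le M$ on $[0,S]\times\bar B$, and that they have the same data. Then $f_1=f_2$ on $\Sigma_{f_1}$.
\end{proposition}

We prove this in the next two subsections. Given $\omega$, choose $l$ with $|\omega_l|\ge n^{-1/2}$, and put
\[
Z^j=Lx_l+w^j .
\]
On the chord $\ell\cap\bar B$ we have $|Z^j|<P/2$ and $|\p_zZ^j|\ge1$, and $\p_zZ^j$ has the sign of $\omega_l$. So each $Z^j$ is a coordinate on the chord. The functions $e^{\i\nu kZ}$, $k\equiv l\pmod q$, form an orthogonal basis of $L^2(-P/2,P/2)$. We rewrite \eqref{ray} as
\begin{equation}\label{E}
\int_\ell F(x,w^2+p)\d z=-E(p),\qquad|p|\le\chi(s),
\end{equation}
where
\[
E(p)=\int_\ell\big[f_1(x,w^1+p)-f_1(x,w^2+p)\big]\d z-\Delta_y\int_\ell W\d z=\sum_kE_ke^{\i\nu kp}.
\]
This function is entire in $p$, we have $|E_k|\le Ce^{-|k|^{5/4}}$, and
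\begin{equation}\label{Ek}
E_k=\eta\,e^{-|k|^{5/4}}\int_\ell\varrho\,\big(e^{\i\nu kZ^1}-e^{\i\nu kZ^2}\big)\d z,\qquad k\equiv l .
\end{equation}

\subsection{Small values of $u$}
In this subsection $s$ is small, and we use $m=\chi(s)\in(0,m_0]$ as a parameter. Let $\gamma=\int_0^s\chi^2$. Since $\chi\le\chi'\le C$, and by Proposition~\ref{pr_A}(b),
\begin{equation}\label{gamma}
cm^3\le\gamma\le m^2,\qquad 0\le\frac{\mathrm d\gamma}{\mathrm dm}\le m,\qquad\|w^j(s)\|_{C^{n+3}(z\le T)}\le C\gamma .
\end{equation}

\begin{lemma}\label{l_w}
For small $s$ the following holds.

(a) $w^1_\omega(s,\cdot)$ is Gevrey in $\bar B$, uniformly in $s$ and $\omega$.

(b) There are $c_0>0$ and a bounded function $b(x)$ such that, for $|x|\le R'$, the set $\{w^1_\omega(s,x):\omega\in S^{n-1}\}$ contains the interval $|w-b(x)\gamma|\le c_0\gamma$.
\end{lemma}
\begin{proof}
The norm $\sum_\beta A^{-|\beta|}\beta!^{-6/5}\|\p^\beta v\|_{H^n(B)}$ is, up to a constant, a Banach algebra norm. For large $A$, the norm of $a_k$ is at most $Ce^{C|k|-|k|^{5/4}}$. So $w\mapsto\mathsf f_1(x,\chi,w)$ is locally Lipschitz in this algebra. The constant in \eqref{A1} does not depend on $\beta$. Hence the Picard iteration for \eqref{w} converges in the algebra for small $s$, which proves (a).

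We have $\mathsf f_1(x,\chi,w^1)=\frac12\alpha\chi^2+O(\chi^4+\gamma)$. By \eqref{A2} and \eqref{gamma}, $2\p_sw^1=-\frac12\chi^2D\alpha+O(\chi^4+\gamma)$. Thus $w^1=-\frac14\gamma\,(D\alpha+o(1))$ uniformly as $s\to0$. Now (b) follows from (M3), the compactness of $\{|x|\le R'\}$, and the connectedness of the sphere.
\end{proof}

For a probability measure $\Psi$ on $\R$, write $F_\Psi(x,u)=\int F(x,u+p)\d\Psi(p)$, and similarly for $\Theta$ and $E$. For $\kappa>0$, we denote by $Q(\kappa)$ the following statement.

\smallskip
\emph{For each $m\le m_0$ there is a probability measure $\Psi$ on $[-m/2,m/2]$ such that}
\[
|\hat\Psi(\nu k)|\ge\tfrac12\ \text{ for }|k|\le m^{-\kappa},\qquad
|F_\Psi|+|\Theta_\Psi|\le\exp(-m^{-\kappa})\ \text{ for }|u|\le m^{1.9}.
\]

\begin{lemma}\label{l_first}
$Q(1/11)$ holds if $m_0$ is small enough.
\end{lemma}
\begin{proof}
Take $\psi\ge0$ with integral one, supported in $[-\frac14,\frac14]$, with $\|\psi^{(j)}\|_{L^1}\le(Cj^2)^j$ for $j\ge1$. Put
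\[
m_i=2^{-i},\qquad\psi_i=m_i^{-1}\psi(\cdot/m_i),\qquad\Psi_i=\psi_i*\psi_{i+1}*\cdots,\qquad J_i=\lfloor m_i^{-1/10}\rfloor .
\]
Then $\Psi_i$ is supported in $[-m_i/2,m_i/2]$, and $\|\Psi_i^{(J_i)}\|_{L^1}\le m_i^{-1.3J_i}$ for large $i$.

\emph{Step 1: derivatives at one scale.} Fix a large $i$ and drop it from the notation. Take $s$ with $\chi(s)=m$, and $|p|\le m/2$. We show that $A_j:=\|\p_u^jF_\Psi(\cdot,p)\|_{L^2}$ satisfies
\begin{equation}\label{Aj}
A_j\le Cm^2j!,\qquad0\le j\le J/4 .
\end{equation}
Let $X$ be the X-ray transform, and let $\|\cdot\|_*$ be the norm of $L^2(S^{n-1};\dot H^{1/2}(\omega^\perp))$. By the Fourier slice theorem, $\|Xa\|_*$ is a constant multiple of $\|a\|_{L^2}$. Cut off $w^2_\omega$ outside $\bar B$ and expand it in a Fourier series on a fixed torus. By \eqref{gamma}, $w^2_\omega=\sum_\xi\mu_\xi(\omega)e^{\i\xi\cdot x}$ on $\bar B$, with $\sum_\xi\sup_\omega|\mu_\xi|\le Cm^2$. Hence, for $a$ supported in $\bar B$,
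\[
\big\|X\big((w^2_\omega)^da\big)\big\|_*\le C(Cm^2)^d\|a\|_{L^2}.
\]
Also, $\|E(p)\|_*\le Cm^2$ for complex $|p|\le2$, by \eqref{gamma}. Cauchy's estimates give $\|\p_p^jE_\Psi(p)\|_*\le Cm^2j!$.

Convolve \eqref{E} with $\Psi$ and differentiate $j<J$ times in $p$. Expand $\p_u^jF_\Psi(x,p+w^2)$ in powers of $w^2$, with a remainder of order $J-j$. Since $F\in C^1$, the $C^1_x$ norm of the remainder is at most $C(Cm^2)^{J-j}m^{-1.3J}$. We obtain
\[
A_j\le Cm^2j!+C\sum_{d=1}^{J-j-1}(Cm^2)^dA_{j+d}+C(Cm^2)^{J-j}m^{-1.3J}.
\]
Let $B_j=\max_{j\le j'<J}m^{1.9j'}A_{j'}$. The sequence $m^{1.9j}j!$ decreases for $j\le J$. So, for small $m$,
\[
B_j\le Cm^2m^{1.9j}j!+\tfrac12B_j+Cm^{0.6J}.
\]
This gives \eqref{Aj}, because $0.6J-1.9j\ge2$ when $j\le J/4$ and $J$ is large.

\emph{Step 2: comparison of the scales.} Let
\[
b_{i,j}=\sup_{|p|\le m_i/2}\|\p_u^j\Theta_{\Psi_i}(\cdot,p)\|_{L^2},\qquad\bar b_{i,j}=\sup_{i'\ge i}b_{i',j}.
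\]
For each fixed $j\ge0$, $b_{i,j}\to0$ as $i\to\infty$, by \eqref{Aj} and $\Theta(x,0)=0$. Since $\Psi_i=\psi_i*\Psi_{i+1}$, the value of $\p_u^j\Theta_{\Psi_i}$ at $p=0$ is an average of the values of $\p_u^j\Theta_{\Psi_{i+1}}$ over $|p|\le m_{i+1}/2$. Therefore
\[
b_{i,j}\le b_{i+1,j}+\tfrac12m_ib_{i,j+1},\qquad\text{and so}\qquad\bar b_{i,j}\le m_i\bar b_{i,j+1}.
\]
Iterate up to $j=\lfloor J_i/4\rfloor$ and use \eqref{Aj}. For large $i$,
\[
\bar b_{i,0}\le\bar b_{i,1}\le Cm_i^jj!\le Ce^{-J_i}.
\]
The functions $F_{\Psi_i}$ and $\Theta_{\Psi_i}$ are uniformly Lipschitz in $x$. So they are $O(e^{-cJ_i})$ pointwise for $|u|\le m_i/2$. For $m_i\le m\le2m_i$ we take $\Psi=\Psi_i$. The bound on $\hat\Psi$ follows from the size of the support.
\end{proof}

\begin{lemma}\label{l_improve}
If $m_0$ is small enough, then for every $\kappa\ge1/11$, $Q(\kappa)$ implies
\[
|F(x,u)|\le\exp(-|u|^{-0.6\kappa}),\qquad|u|\le m_0/2 .
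\]
\end{lemma}
\begin{proof}
Put $\lambda=m^{-\kappa}$, so that $\log(1/m)\le11\log\lambda$. All constants, and all smallness conditions on $m_0$, are independent of $\kappa$. We write $\eps(m)$ for any bound of the form $C\exp(-c\lambda^{2/3})$. Such bounds absorb fixed powers of $1/m$.

\emph{Step 1: the low Fourier coefficients of $W$.} By \eqref{E}, \eqref{gamma} and $Q(\kappa)$, we have $|E_\Psi(p)|\le Ce^{-\lambda}$ for $|p|\le m^2$. Let $J=\lceil\lambda^{4/5}\rceil$. The terms of $E_\Psi$ with $|k|>J$ add up to $O(e^{-\lambda})$.

A trigonometric polynomial of degree $J$ which is bounded by $1$ on $|p|\le m^2$ is bounded by $(C/m^2)^{2J}$ everywhere. This follows from Lagrange interpolation at $2J+1$ equally spaced points. The factor is $e^{o(\lambda)}$, so $|E_k|\le e^{-0.95\lambda}$ for $|k|\le J$.

Let $\|\cdot\|_\ell$ be the norm of $L^2(\ell)$, and $r_k=\int_\ell\varrho\,We^{\i\nu kZ^1}\d z$. The integral in \eqref{Ek} equals $\i\nu kr_k+O(k^2\|W\|_\ell^2)$. Since $(J/2)^{5/4}\le0.43\lambda$, we get
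\begin{equation}\label{rk}
|r_k|\le Ce^{-\lambda/2}+C|k|\,\|W\|_\ell^2,\qquad k\equiv l,\quad|k|\le J/2 .
\end{equation}

\emph{Step 2: all of $W$.} By Lemma~\ref{l_supp}, $W(s)$ is supported in a fixed ball $B''\Subset B$, on which $\varrho\ge c$. The $r_k$ are the Fourier coefficients of $\varrho W/|\p_zZ^1|$ in the coordinate $Z^1$. By Parseval's identity and Poincar\'e's inequality, for any $J_0\ge1$,
\[
\|W\|_\ell^2\le C\sum_{k\equiv l,\ |k|\le J_0}|r_k|^2+CJ_0^{-2}\|\p_zW\|_\ell^2 .
\]
Use \eqref{rk} and $\|W\|_\ell\le Cm^2$. If $m_0$ is small, depending on $J_0$, then
\begin{equation}\label{L2}
\|W\|_\ell^2\le CJ_0e^{-\lambda}+CJ_0^{-2}\|\p_zW\|_\ell^2 .
\end{equation}

Let $\phi=-\Delta w^1+(f_1)_\Psi(x,w^1)$, and let $\zeta\in C_0^\infty(B)$ be a Gevrey cut-off equal to $1$ on $B''$. Gevrey bounds are preserved by products, by compositions, and by inversion of a function whose derivative is bounded below \cite{Kom}. By Lemma~\ref{l_w}(a), $\zeta\phi/\varrho$ is therefore uniformly Gevrey as a function of $Z^1$ on the chord. So
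\[
\zeta\phi/\varrho=\sum_{k\equiv l}\phi_ke^{\i\nu kZ^1},\qquad|\phi_k|\le Ce^{-c|k|^{5/6}} .
\]
Use \eqref{rk} for $|k|\le J/2$ and $|r_k|\le C$ for the other $k$. This gives
\begin{equation}\label{pair}
\Big|\int_\ell\phi W\d z\Big|=\Big|\sum_{k\equiv l}\phi_kr_k\Big|\le C\|W\|_\ell^2+\eps(m).
\end{equation}
Now average \eqref{energy} in $p$ with respect to $\Psi$, and expand $H_1$ to first order:
\[
\tfrac12\|\nabla W\|_{L^2}^2=\int\phi W\d x+O\big(\|W\|_{L^2}^2\big)+\int\Theta_\Psi(x,w^2)\d x .
\]
The last term is $O(e^{-\lambda})$. Integrate \eqref{L2} and \eqref{pair} in $y$, and fix $J_0$ so large that the gradient term is absorbed. We get $\|W(s)\|_{H^1}\le\eps(m)$.

This bound holds at all earlier times too, and $W$ is bounded in $C^3$ in $(s,x)$. By interpolation, the derivatives of $W$ up to order two are bounded by $\eps(m)$. Let $\mathsf F=\mathsf f_1-\mathsf f_2$. Subtracting the two equations \eqref{w}, we obtain
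\[
\mathsf F(x,m,w^1_\omega)=-\Box W+O(|W|),\qquad\text{so}\qquad|\mathsf F(x,m,w_\omega^1)|\le\eps(m).
\]

\emph{Step 3: from $\mathsf F$ to $F$.} Fix $|x|\le R'$. By Lemma~\ref{l_w}(b), $|\mathsf F(x,m,w)|\le\eps(m)$ whenever $|w-b\gamma(m)|\le c_0\gamma(m)$. Take difference quotients at $(m,b\gamma(m))$, backward in $m$ and forward in $w$, with step $\eps(m)^{1/2}$. By \eqref{gamma}, the points involved lie in that region. Since $\mathsf F\in C^2$,
\[
|\nabla_{m,w}\mathsf F(x,m,b\gamma(m))|\le\eps(m).
\]
For $\xi\in\R^2$ put
\[
V(w,\xi)=\mathsf F(x,|\xi|,w)=\frac1{2\pi}\int_0^{2\pi}F(x,w+\xi_1\cos\theta+\xi_2\sin\theta)\d\theta .
\]
Then $V_{ww}=\Delta_\xi V$ and $V(u,0)=F(x,u)$. We have shown that $|\nabla V|\le\eps(m)$ on the surface $w=b\gamma(|\xi|)$, $|\xi|\le m$. Its slope is $O(m)$, so it is spacelike. For $|u|\le m/2$, its domain of dependence contains the disc $\{w=u,\ |\xi|\le m/4\}$. By the energy inequality, the $L^2$ norm of $\nabla V$ on that disc is at most $\eps(m)$. Since $\nabla V$ is Lipschitz, $|\p_uF(x,u)|\le\eps(m)$.

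As $F(x,0)=0$, we get $|F(x,u)|\le\eps(2|u|)$ for $|u|\le m_0/2$. This proves the lemma, because $2/3>0.6$.
\end{proof}

Assume $Q(\kappa)$ with $\kappa\ge1/11$. By Lemma~\ref{l_improve}, for $m\le m_0$ and $|u|\le m^{1.9}$,
\[
|F|+|\Theta|\le2\exp(-m^{-1.14\kappa})\le\exp(-m^{-1.1\kappa}).
\]
So $Q(1.1\kappa)$ holds, with $\Psi=\delta_0$ and with the same $m_0$. Starting from Lemma~\ref{l_first}, we get $Q(\kappa)$ for arbitrarily large $\kappa$. Therefore
\begin{equation}\label{germ}
F(x,u)=0\qquad\text{for }|u|\le m_0/2 .
\end{equation}

\subsection{Continuation along the pulse}
\begin{proof}[Proof of Proposition~\ref{pr_main}]
Fix $\omega$. Let $s_0\le S$ be the largest time such that $F(x,w^1(s,x)+p)=0$ for all $x$, all $s\le s_0$ and all $|p|\le\chi(s)$. By \eqref{germ}, $s_0>0$. Suppose that $s_0<S$; then $\chi(s_0)>0$. Uniqueness for \eqref{w} gives $W=0$ for $s\le s_0$. By continuity there is $s_1>s_0$ such that
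\begin{equation}\label{gap}
F(x,w^2(s,x)+p)=0\qquad\text{for }s_0\le s\le s_1,\quad|p|\le\chi(s)/2 .
\end{equation}

\emph{Step 1: the rectified waves agree.} By \eqref{E} and \eqref{gap}, the entire function $E$ vanishes on an interval. So all $E_k$ vanish. By \eqref{Ek}, the maps $Z^1$ and $Z^2$ push the measure $\varrho\d z$ forward to the same measure. They are strictly monotone in the same sense, and $\varrho>0$ in $B$. Hence $Z^1=Z^2$, that is, $W=0$ in $B$ for $s\le s_1$. Then $\Box W=0$ both in $B$ and outside it, and so $W=0$ everywhere for $s\le s_1$. We write $w=w^1=w^2$.

\emph{Step 2: the next order in $h$.} Fix $s\in(s_0,s_1)$ and put $m=\chi(s)$. Choose $s_h\to s$ at which the phase of the carrier is a multiple of $2\pi$, and set
\[
Y_h(\theta,x)=h^{-1}U(s_h+h\theta,x),\qquad|\theta|\le2\pi .
\]
By Proposition~\ref{pr_A}(c), $Y_h$ is bounded in $C^3_x$. By \eqref{A2}, $\p_\theta Y_h$ is bounded. The supports lie in a fixed ball. So a subsequence converges in $C^2_x$, uniformly in $\theta$, to some $Y$. The equation for $U$ gives
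\begin{equation}\label{Y}
2\p_\theta\p_zY=-F(x,w+m\cos\theta).
\end{equation}
Let $\cos\theta_0=0$. By \eqref{gap} and \eqref{Y}, $Y(\theta,x)=Y(\theta_0,x)$ for $\theta$ near $\theta_0$. For such $\theta$ and small $h$, we may also replace $f_2(x,u^2)$ by $f_1(x,u^2)$ in \eqref{exact}. Divide that identity by $h$ and pass to the limit:
\[
\int_\ell\p_uf_1(x,w+m\cos\theta)\,Y(\theta_0,x)\d z=\Delta_y\int_\ell Y(\theta_0,x)\d z .
\]
The left side is thus independent of $p=m\cos\theta$ on an interval. Hence $\int_\ell\varrho\,Y(\theta_0,x)e^{\i\nu kZ^1}\d z=0$ for all $k\equiv l$, and $Y(\theta_0,\cdot)=0$ in $B$. Integrating \eqref{Y} between consecutive zeros of the cosine, we get
\begin{equation}\label{half}
\int_0^{\pi/2}F\big(x,w(s,x)\pm\chi(s)\cos\theta\big)\d\theta=0,\qquad s_0\le s\le s_1,
\end{equation}
for each sign separately.

\emph{Step 3: an Abel equation.} Fix $x$ and take the plus sign; the other is treated in the same way. Let $e(s)=w(s,x)+\chi(s)$, $e_0=e(s_0)$ and $e_1=\max_{[s_0,s_1]}e$. Taking $s_1$ closer to $s_0$, we may assume that $e_1-e_0\le\min_{[s_0,s_1]}\chi$ for all $x$. Each $e\in(e_0,e_1]$ equals $e(s)$ for some $s$. With $m=\chi(s)$, equation \eqref{half} reads
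\[
\int_{e_0}^e\frac{F(x,u)\d u}{\sqrt{e-u}\,\sqrt{2m-(e-u)}}=0 .
\]
Let $I^a$ be the Riemann--Liouville integral of order $a$ starting at $e_0$, and let $A=I^{1/2}F(x,\cdot)$. Expanding the second square root, we find
\[
\sum_{j\ge0}\binom{2j}j\frac{\Gamma(j+\frac12)}{(8m)^j}\,I^jA(e)=0 .
\]
For $j\ge1$ we have $|I^jA(e)|\le\frac{m^{j-1}}{(j-1)!}\int_{e_0}^e|A|$. So $|A(e)|\le C\int_{e_0}^e|A|$, and $A=0$ by Gronwall's inequality. Thus $F(x,\cdot)=0$ on $[e_0,e_1]$.

It follows that $F$ vanishes on the set swept up to the time $s_1$. This contradicts the choice of $s_0$. Hence $s_0=S$, for every $\omega$.
\end{proof}

\subsection{The inverse problem. Proof of Theorem~\ref{thm1}(a), (b)}
Let $S'\in(0,S)$ be rational, let $M,M'$ be positive integers, and put $R'=R-R/(2M)$. Let $\mathcal B(S',M,M')$ be the set of $f_1\in\cF$ for which some $f_2\in\cF$ satisfies the following conditions, with $S'$ in place of $S$.
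\begin{itemize}
\item[(i)] $f_1=f_2$ for $|x|\ge R'$.
\item[(ii)] Both are admissible, and $|w^j|,|\nabla w^j|\le M$ on $[0,S']\times\bar B$.
\item[(iii)] The $C^{N+1}$ norm of $f_2$ on $|u|\le K+M+1$ is at most $M'$.
\item[(iv)] Their data are defined and equal for all $\omega$ and all $h<1/M'$.
\item[(v)] $\max_{\Sigma_{f_1}}|f_1-f_2|\ge1/M'$.
\end{itemize}
If the conclusion of (a) fails for a pair $f_1,f_2$, then $f_1$ lies in one of these countably many sets. So it is enough to show that each of them is nowhere dense. By Lemma~\ref{l_dense}, this follows if its closure contains no marked nonlinearity.

Suppose that $f_1^{(i)}\in\mathcal B(S',M,M')$ converges to a marked $f_1$. By (iii), a subsequence of the corresponding $f_2^{(i)}$ converges in $C^N$ on $|u|\le K+M+1$. Cut the limit off outside $|u|\le K+M+\frac12$, and join it to $f_1$. This gives $f_2\in\cF^N$ satisfying (i).

By Proposition~\ref{pr_A}(a), the rectified waves converge, uniformly in $\omega$. So (ii) and (v) hold for the limit. By Proposition~\ref{pr_A}(c), for $h$ below a threshold independent of $i$, the solutions satisfy $|u|\le K+M+\frac12$ on $\bar B$. They converge as well, so $f_1$ and $f_2$ have the same data. Proposition~\ref{pr_main} now contradicts (v). This proves (a).

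For (b), by Proposition~\ref{pr_A}(c) the points $(x,u^1)$, $x\in\bar B$, lie within $O(h)$ of $\Sigma_{f_1}$. So $u^1$ solves both equations when $h$ is small. \qed

\section{General nonlinearities. A family of envelopes}\label{sec_fam}
\subsection{Steep fronts}
\begin{proof}[Proof of Theorem~\ref{thm2}(a), (b)]
Let $v=u-\uin$ and $\eps=\int_0^s|g|$. By Proposition~\ref{pr_A}(b), $v$ exists and is $O(\eps)$ in $C^2_x$. By \eqref{A2}, for $R<z\le T$,
\[
2\p_sv=\p_z^{-1}\big(\Delta v-f(x,g(s)+v)\big)=-\int_\ell f(x,g(s))\d z+O(\eps).
\]
On $t=T$ we have $s=T-z$, so the derivative along $\omega$ there is $\p_z-\p_s$. This proves \eqref{front}.

Let $|p|<K_0<K_*(\mathcal X)$. For every $\eps>0$, some $\chi\in\mathcal X$ first reaches the value $K_0$ at a time $s$ with $\int_0^s\chi\le\eps$. As $h\to0$, the distance from $p$ to $g([0,s])$ tends to zero, for real and for complex waves. Letting $h\to0$ and then $\eps\to0$ in \eqref{front}, we obtain the X-ray transform of $f(\cdot,p)$. Inverting it gives $f(\cdot,p)$. The case $|p|=K_*$ follows by continuity, or from $f(x,0)=0$ if $K_*=0$.
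\end{proof}

\subsection{Values hidden by rectification}
\begin{proof}[Proof of Theorem~\ref{thm2}(c)]
Let the waves be real and $p>0$ first. Let $K_1$ bound all the envelopes, and fix $p'\in(K_*,p)$. There is $\eps>0$ such that $\int_0^s\chi>\eps$ whenever $\chi\in\mathcal X$ and $\chi(s)>p'$. Put $r=R/4$ and $B_r=\{|x|<r\}$. Take $0\le\alpha\in C_0^\infty(B)$ equal to $1$ on $B_{2r}$, and let
\[
f_1=A\,\alpha(x)\beta(u),\qquad\beta(u)=\frac{u^2}{1+u^2},
\]
with $A$ large. The constants $c>0$ below do not depend on $A$, $\chi$ or $\omega$.

For $n=2,3$ the forward solution operator $\cE$ preserves positivity. Since $f_1$ is bounded, the solutions stay bounded, and $f_1$ is admissible. Also, $w\le0$. The average of $\beta$, defined as in \eqref{w}, is at least $c\min(1,m^2+w^2)$ for $0\le m\le K_1$.

Restrict the fundamental solution to $0\le t\le r$. Its integral in $y$ is the one-dimensional fundamental solution. So its push-forward under $t-z$ has the density $\frac12(r-\sigma/2)\ge r/4$ at $\sigma\in[0,r]$. Consequently,
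\[
w(s,x)\le-cA\int_{s-r}^s\chi^2,\qquad|x|\le r .
\]
Suppose that $\chi(s_1)>p'$. Since $\int_0^{s_1}\chi>\eps$, there is $\sigma\le s_1$ with $\int_{\sigma-r/2}^\sigma\chi^2\ge c$. Hence $w\le-cA$ on $[\sigma,\sigma+r/2]\times\bar B_r$.

This bound persists. The image under $\cE$ of the indicator function of $(0,r/2)\times B_r$ is lower semicontinuous, and it is positive on $\{r/2\}\times\bar B_r$. So it is at least $c$ on $[r/2,r/2+d]\times\bar B_r$, for some $d>0$. Therefore, if $w\le-1$ on $\bar B_r$ during an interval of length $r/2$, then $w\le-cA$ there during the next interval of length $d$. Choose $A$ with $cA\ge1+K_1$. By induction, $w(s_1,x)\le-K_1$ on $\bar B_r$.

We have shown that $w+\chi\le p'$ on $[0,S]\times\bar B_r$, for all $\chi\in\mathcal X$ and all $\omega$. So $u\le(p+p')/2$ there when $h<h_0(\chi)$. Adding to $f_1$ a bump supported close to $(0,p)$ does not change these solutions, and gives $f_2$.

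For general $p=|p|e^{\i\vartheta}$, real or complex, use $f_1=e^{\i\vartheta}A\alpha(x)\beta(\Re(e^{-\i\vartheta}u))$. The function $\Re(e^{-\i\vartheta}u)$ then solves the problem just considered, with a shifted carrier phase.
\end{proof}

\section{Remarks}\label{sec_rem}
We do not know whether one envelope determines \emph{every} admissible $f$ on $\Sigma_f$. Theorem~\ref{thm1} proves this for odd $f$, and for generic $f$ known near $\p B$. The condition near $\p B$ is used only in Step~2 of Lemma~\ref{l_improve}, to divide by $\varrho$. The proof of Theorem~\ref{thm1}(a) gives no reconstruction formula and no stability estimate.

The restriction to $n=2,3$ in Theorem~\ref{thm2}(c) comes from the positivity of the fundamental solution.

Formula \eqref{front} does not require $h\to0$. For real $f$, the waves $\lambda g$, $\lambda\in\R$, recover $f$ for any single profile $g$ which is not identically zero on $[0,S]$. In particular, one frequency is enough.

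\section{Discussion}\label{sec_disc}
Equation \eqref{w}, and the transport equations behind \eqref{ray}, appear in \cite{SS}. Rectification in nonlinear geometric optics is studied in \cite{JMR}, and short pulses in \cite{AR}. The mollifiers in Lemma~\ref{l_first} are the classical infinite convolutions, and the weighted estimate in Lemma~\ref{l_supp} is a standard Carleman argument; see \cite{Hor} for both.

Even for known $w$, the integral in \eqref{E} is a transform of light ray type in the variables $(x,u)$. The support theorem for the light ray transform in \cite{St} needs analyticity, and smooth weighted X-ray transforms can have a kernel \cite{Bo}. For this reason we invert \eqref{E} only at low frequencies in $u$, and obtain the rest from \eqref{energy}.

Among other recent results, Hu, Killip and Vi\c san \cite{HKV} determine quintic-type nonlinearities from the scattering operator. Anttila and Tyni \cite{AT} recover non-smooth power nonlinearities from the Dirichlet-to-Neumann map. Nathe and S\'a Barreto \cite{NS} use oscillatory waves to recover null forms. These works have much larger sets of incident waves at their disposal than the family \eqref{in} with one $\chi$.

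\appendix
\section{Solutions between two characteristic planes}
Let $G$ be supported in $\{s\ge0,\ |x|\le R\}$, and let $v=\cE G$ solve $\Box v=G$, with $v=0$ for $t<-R$. Then $v$ is supported in $\{s\ge0,\ t\ge-R,\ |x|\le2R+t\}$. Its values at time $s$ depend only on those of $G$ at earlier $s$. For $s\le S$, its support in $\Pi=\{z\le T\}$ is bounded. We write $\p_z^{-1}$ for integration from $z=-\infty$.

\begin{lemma}
For $0\le s\le S$, with $C$ independent of the multi-index $\beta$,
\begin{gather}
\|\p_x^\beta v(s)\|_{L^2(\Pi)}\le C\int_0^s\|\p_x^\beta G(s')\|_{L^2}\d s',\label{A1}\\
2\p_sv=\p_z^{-1}(\Delta v+G).\label{A2}
\end{gather}
\end{lemma}
\begin{proof}
Identity \eqref{A2} is the equation integrated in $z$. Since $\p_x$ commutes with $\cE$, it is enough to prove \eqref{A1} for $\beta=0$ and smooth $G$. We have
\[
Gv_z=\p_s(v_z^2)-\operatorname{div}(v_z\nabla v)+\tfrac12\p_z|\nabla v|^2 .
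\]
Integrate over $\{s'\le s,\ s'+z\le T+S\}$. The flux through $s'+z=T+S$ is $\frac12|\nabla v|^2\ge0$. So $e(s)=\|v_z(s)\|_{L^2(z\le T+S-s)}$ satisfies $e(s)^2\le\int_0^s\|G\|_{L^2}\,e$. Thus $e(s)\le\frac12\int_0^s\|G\|_{L^2}$. An integration in $z$ gives \eqref{A1}.
\end{proof}

The functions $v=u-\uin$ and $w$ solve the Volterra equations
\begin{equation}\label{A3}
v=-\cE\,f(x,g+v),\qquad w=-\cE\,\mathsf f(x,\chi,w).
\end{equation}
Recall that $N=2n+8$, so that $H^{N-3}(\Pi)\subset C^{n+3}(\Pi)$.

\begin{proposition}\label{pr_A}
Let $f\in\cF^N$.

(a) Each equation in \eqref{A3} has a unique local solution bounded on $\bar B$, and it continues as long as it stays bounded there. Its $H^{N-1}(\Pi)$ norm is controlled by that bound, $\sup|g|$ or $\sup\chi$, and the $C^N$ norm of $f$ on the relevant range of $u$. Under such bounds, the solution depends continuously on $f$ and on $\omega$, in $H^{N-2}(B)$. Moreover, $w\in C^3$ in $(s,x)$.

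(b) If $g$ and $\chi$ are bounded by $K_0$ on $[0,s]$, then
\[
\|v(s)\|_{H^{N-1}(\Pi)}\le C\int_0^s|g|,\qquad\|w(s)\|_{H^{N-3}(\Pi)}\le C\int_0^s\chi^2,
\]
each as long as its right side is small. Here $C$ depends on $f$ and $K_0$.

(c) If $f$ is admissible and $g$ is as in \eqref{in}, then $v$ exists on $[0,S]$ for $h<h_0$, and
\[
\|v(s)-w(s)\|_{H^{N-3}(\Pi)}\le Ch .
\]
The constants $h_0$ and $C$ depend only on $\chi$ and on the bounds for $w$ and $f$ in (a).

The statements about $v$ in (a) and (b) hold in the complex case as well.
\end{proposition}

\begin{proof}
We use the Moser estimates \cite[Ch.~13]{Tay}. For $n/2<k\le N-1$, the map $v\mapsto f(x,g+v)$ is locally Lipschitz on $H^k(B)$, and
\[
\|f(x,g+v)\|_{H^k}\le C(|g|,\|v\|_{L^\infty(B)})\big(|g|+\|v\|_{H^k(B)}\big).
\]
Then \eqref{A1}, Picard iteration and Gronwall's inequality give existence, continuation and the bounds. The case $\beta=0$ of \eqref{A1} gives uniqueness and continuous dependence on $f$ in $L^2$, and interpolation gives the latter in $H^{N-2}$. Changing $\omega$ amounts to rotating $f$. By \eqref{A2}, each derivative of $w$ in $s$ costs two derivatives in $x$. This proves (a).

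Part (b) follows from Gronwall's inequality in the same way. For $w$, note that $\|\mathsf f(\cdot,\chi,0)\|_{H^{N-3}}\le C\chi^2$, because the cosine has mean zero.

For (c), let
\[
\Phi(s,x,\theta)=\int_0^\theta\big[f(x,w+\chi\cos\theta')-\mathsf f(x,\chi,w)\big]\d\theta',
\]
which is periodic in $\theta$. Put $\Phi_h=\Phi|_{\theta=s/h}$. Then
\[
\cE\big[f(x,g+w)-\mathsf f(x,\chi,w)\big]=h\,\p_s\cE\Phi_h-h\,\cE\big[(\p_s\Phi)|_{\theta=s/h}\big].
\]
By \eqref{A1} and \eqref{A2}, this is $O(h)$ in $H^{N-3}(\Pi)$. So, as long as $|v-w|\le\frac12$ on $\bar B$,
\[
\|(v-w)(s)\|_{H^{N-3}(\Pi)}\le Ch+C\int_0^s\|v-w\|_{H^{N-3}(\Pi)}\d s' .
\]
Gronwall's inequality and the continuation criterion in (a) complete the proof.
\end{proof}

\end{document}
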